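\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\bX{\mathbf X}
\newcommand\bbm{\mathbf m}
\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\e{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\cF{{\mathcal F}}
\newcommand\wh{\widehat}
\newcommand\ve{\varepsilon}
\newcommand\pto{\stackrel{\mathbb P}\rightarrow}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
\Large The random tensor model beyond the Marchenko-Pastur threshold
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the bulk spectrum of the sample covariance matrix of $N$ symmetric random tensors, each consisting of the $\binom nd$ square-free monomials of degree $d$ in $n$ i.i.d. variables, beyond the range $d^2=O(n)$. For all $d=o(n)$ and all $N$, a Marchenko-Pastur equation with an explicit weight describes the spectrum at every scale. When $d^2/n\to\infty$, the spectrum passes through three phases as $N$ grows: a log-normal law, the positive free stable laws, and a point mass. For $d$ proportional to $n$, we obtain a variational formula for the eigenvalues and their limit law on the logarithmic scale, which changes at $d=n/2+O(\sqrt n)$. The weight is not the norm of the tensor but a power of a maximal Student likelihood. As a consequence, normalized tensors with skewed entries lose the Marchenko-Pastur law at a second threshold, $d\asymp n^{2/3}$.
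\end{abstract}

\section{Introduction}

This paper is about the eigenvalues of the matrix
\[
\wh\Sigma=\frac1N\sum_{i=1}^N\x_i\x_i^\top ,
\]
where $\x_1,\ldots,\x_N$ are independent copies of the following vector.

\begin{definition}\normalfont
Fix a random variable $X$ with $\e X=0$ and $\e X^2=1$, and let $\bX=(X_\alpha)_{\alpha=1}^n$ consist of independent copies of $X$. The random tensor of degree $d$ is the vector $\x=\x(\bX)\in\bR^p$, $p=\binom nd$, with coordinates $\prod_{\alpha\in S}X_\alpha$, where $S$ runs over the $d$-element subsets of $\{1,\ldots,n\}$.
\end{definition}

Suppose that $p/N\to\rho>0$ and $0<\var(X^2)<\infty$. Bryson, Vershynin, and Zhao \cite{BVH} proved the Marchenko-Pastur (MP) law for $\wh\Sigma$ when $d^3=o(n)$. Yaskov \cite{Y} showed that it holds exactly when $d^2=o(n)$. Xie \cite{X1} treats the critical window $d^2\asymp n$, where free compound Poisson laws appear; see also \cite{X2}. Other versions of the model are considered in \cite{CM}, \cite{Di}, and products of $d$ independent vectors in \cite{CYY}, \cite{Ly}, \cite{Yu}. For $d^2/n\to\infty$, almost all eigenvalues tend to zero, although $\e\wh\Sigma=I_p$. We know of no earlier result that gives their size or their distribution in this range, which contains most degrees.

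We find both. Theorem \ref{th:1} reduces the problem, for all $d=o(n)$ and all $N$, to one scalar equation, and Theorem \ref{th:2} solves that equation for $d^2/n\to\infty$. Theorem \ref{th:3} treats degrees proportional to $n$. One might expect the failure of the MP law to be explained entirely by the fluctuations of $\|\x\|$, as it is at $d\asymp\sqrt n$. Theorem \ref{th:4} shows that this is false. Our results concern the bulk of the spectrum for identically distributed entries; extreme eigenvalues are not studied.

The proofs do not use concentration of quadratic forms in $\x$. We split $\bR^p$ into irreducible representations of the symmetric group and write the norms and inner products of the components of $\x$ as integrals over $SU(2)$. The norms are found by Laplace's method. The inner products are small, and this allows us to replace the components by Gaussian vectors.

Several ingredients come from elsewhere. The saddle-point formula for $\|\x\|^2$ goes back to Hal\'asz and Sz\'ekely \cite{HS} and is used in \cite{Y}. Our analogue for the largest component is an instance of the link between invariant projections and minimal norms on orbits \cite{FW}, and the same $SU(2)$ integral is analysed in \cite{LS}. The minimization that it leads to defines the Student $M$-estimator \cite{KT} and the conformal barycenter \cite{DE}. Expansions of traces over graphs, in which only cactus-like graphs survive, are standard \cite{Ma}. The scalar prototypes of Theorem \ref{th:2}(b) and (c) are the limit theorems for sums of random exponentials \cite{BBM} and for importance sampling \cite{CD}.

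Section \ref{results} states the results and Section \ref{proofs} proves them. Five auxiliary lemmas are proved in the Supplementary Material.

\section{Main results}\label{results}

All limits are taken as $n\to\infty$, with $N=N(n)$, $d=d(n)\to\infty$, and $d\leqslant n/2$. Put $\delta=d/n$. Let $\lambda_1\geqslant\ldots\geqslant\lambda_p$ be the eigenvalues of $\wh\Sigma$ and let $\Phi$ be the standard normal distribution function. For a positive semidefinite operator $A$ on a $q$-dimensional space, $\mu_A$ is its empirical spectral distribution and
\[
\gamma(A)=q^{-1}\tr(I+A)^{-1}.
\]
The function $t\mapsto\gamma(A/t)=\int t(t+\lambda)^{-1}d\mu_A(\lambda)$, $t>0$, determines $\mu_A$. Convergence of random measures means weak convergence in probability.

For $a\in\bR$ and $s>0$, set
\[
\ell_{a,s}(x)=\ln\Big(1-\delta+\delta\,\frac{(x-a)^2}{s^2}\Big)+\delta\ln s^2,\qquad
w_{a,s}=\exp\sum_{\alpha=1}^n\ell_{a,s}(X_\alpha),\qquad w=\inf_{a,s}w_{a,s}.
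\]
Up to a constant, $w^{-1/(2\delta)}$ is the maximal likelihood of $\bX$ in the Student location-scale family with $1/\delta-1$ degrees of freedom.

\begin{theorem}\label{th:1}
Let $d=o(n)$ and let $N$ be arbitrary. For $t>0$, let $\gamma_n(t)$ be the unique solution $\gamma\in(0,1]$ of
\begin{equation}\label{eq:mp}
1-\gamma=\e\,\frac{\gamma w}{t+\gamma w\,p/N}.
\end{equation}
Then $\sup_{t>0}|\gamma(\wh\Sigma/t)-\gamma_n(t)|\pto0$.
\end{theorem}

Equation \eqref{eq:mp} is that of \cite{MP} for spherical vectors with squared radius $pw$. The theorem needs no moments beyond the second. Since it is uniform in $t$, it remains informative when the eigenvalues tend to zero. To solve the equation, define
\begin{equation}\label{eq:La}
\Lambda_0(\delta)=\min_{a,s}\e\,\ell_{a,s}(X),\qquad
\Lambda_\theta(\delta)=\min_{a,s}\frac1\theta\ln\e\, e^{\theta\ell_{a,s}(X)},\quad0<\theta\leqslant1 .
\end{equation}
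If all atoms of $X$ have mass less than $1-\delta$, each minimum is attained at a single point $(a_\theta,s_\theta)$; see Lemma \ref{l:min}.

\begin{theorem}\label{th:2}
Let $0<\var(X^2)<\infty$, $d=o(n)$, and $\sigma^2:=\var(X^2)\,d^2/n\to\infty$.

{\rm(a)} If $p/N\to\rho\in(0,\infty)$ and $k/p\to u\in(0,1\wedge\rho^{-1})$, then
\[
\frac{\ln\lambda_k-n\Lambda_0(\delta)}{\sigma}\pto\Phi^{-1}(1-\rho u),\qquad\text{and}\quad n\Lambda_0(\delta)\sim-\frac{\sigma^2}2 .
\]

{\rm(b)} If $\ln(N/p)\sim\beta^2\sigma^2/2$ with $0<\beta<1$, then there are nonrandom $t_n>0$ with $\ln t_n\sim-(1-\beta)^2\sigma^2/2$ such that $\mu_{\wh\Sigma/t_n}$ converges to the positive free stable law of index $\beta$.

{\rm(c)} Let $I(\delta)=\e\,(1-\delta+\delta X^2)\ln(1-\delta+\delta X^2)$. Then $nI(\delta)\sim\sigma^2/2$. If
$(\ln(N/p)-nI(\delta))/\sigma\to y\in[-\infty,\infty]$, then $\mu_{\wh\Sigma}$ converges to the point mass at $\Phi(y)$.
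\end{theorem}

The law in (b), see \cite{BP}, is the one whose transform $\gamma=\int t(t+\lambda)^{-1}d\mu(\lambda)$ satisfies $1-\gamma=(\gamma/t)^\beta$. It has infinite mean, yet it arises even for bounded or Gaussian $X$. By (c), about $pe^{nI(\delta)}$ samples are necessary and sufficient for the bulk of $\wh\Sigma$ to approach that of $I_p$. If $\sigma\to\sigma_0<\infty$ instead, the computation behind (a) shows that $\ln w$ is asymptotically $N(-\sigma_0^2/2,\sigma_0^2)$. So Theorem \ref{th:1} also covers the regimes of \cite{Y} and \cite{X1}.

We turn to linear degrees. For $b\geqslant0$ and $0<u<1$, put $\Theta_{b,\infty}(u)=0$ and, for $0\leqslant c<\infty$,
\[
\Theta_{b,c}(u)=\frac12\inf_{0<y<1}\big\{(h-c)\ln(1+b/y)-(h+c)\ln(1-y)\big\},\qquad h=\sqrt{c^2-2\ln u}.
\]

\begin{theorem}\label{th:3}
Let $\delta\to\delta_0\in(0,1/2]$, and let all atoms of $X$ have mass less than $1-\delta_0$.

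{\rm(a)} Let $(n-2d)/\sqrt n\to c\in[0,\infty]$, $p/N\to\rho\in(0,\infty)$, and $k/p\to u\in(0,1\wedge\rho^{-1})$. Then
\[
\frac{\ln\lambda_k-n\Lambda_0(\delta)}{\sqrt n}\pto v\,\Phi^{-1}(1-\rho u)+\Theta_{b,c}(u),
\]
where $b=a_0^2/s_0^2$ and $v=(\var\ell_{a_0,s_0}(X))^{1/2}$ are evaluated at $\delta_0$.

{\rm(b)} Let $n^{-1}\ln(N/p)\to r\in(0,\infty)$ and $k/p\to u\in(0,1)$. Then
\[
\frac{\ln\lambda_k}n\pto\inf_{0<\theta\leqslant1}\Big\{\Lambda_\theta(\delta_0)+\frac{1-\theta}\theta\,r\Big\}.
\]
\end{theorem}

Thus the log-normal law persists while $n-2d\gg\sqrt n$. At $d=n/2$, a Rayleigh quantile is added to the Gaussian one, since
\[
\Theta_{b,0}(u)=\operatorname{arsinh}(\sqrt b)\sqrt{-2\ln u}.
\]
Part (b) gives only the exponential order of the eigenvalues. Degrees with $d/n\to\delta_0\in(1/2,1)$ reduce to (a) if $\e\ln^2|X|<\infty$ and all atoms have mass less than $\delta_0$. Indeed, $\x$ is then $\prod_\alpha X_\alpha$ times the tensor of degree $n-d$ in the variables $1/X_\alpha$, and the proof applies with $\ell_{a,s}(1/X)+\ln X^2$ in place of $\ell_{a,s}(X)$.

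The last theorem concerns $\wh C=(p/N)\sum_{i}\x_i\x_i^\top/\|\x_i\|^2$, where zero vectors are omitted.

\begin{theorem}\label{th:4}
Let $d=o(n)$ and $p/N\to\rho\in(0,\infty)$. Suppose that $m$ is the least odd integer with $\e X^m\ne0$, that $\e|X|^m<\infty$, and that
\[
(\e X^m)^2\,d^m/n^{m-1}\to\zeta\in[0,\infty].
\]
Then $\mu_{\wh C}$ converges to the MP law with ratio $\rho$ dilated by $e^{-\zeta}$. For symmetric $X$, it converges to the MP law itself.
\end{theorem}

So normalization moves the threshold from $n^{1/2}$ to $n^{1-1/m}$, which is $n^{2/3}$ when $\e X^3\ne0$.

Here is the reason for the appearance of $w$. Let $H_d$ be the space of $f\in\bR^p$ such that the polynomial $\langle f,\x(\bX)\rangle$ is unchanged when a constant is added to all coordinates of $\bX$. Let $P$ be the orthogonal projection onto $H_d$. The codimension of $H_d$ is $\binom n{d-1}$, which is $o(p)$ if $d=o(n)$. In that case the bulk depends only on $P\x$, and $P\x$ can be much shorter than $\x$. Given $a,s$, put
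\[
z=\frac{\delta}{(1-\delta)s^2},\qquad Y_\alpha=\sqrt z\,(X_\alpha-a),
\]
\[
U=\sum_\alpha\frac{Y_\alpha}{1+Y_\alpha^2},\qquad V=\sum_\alpha\frac{Y_\alpha^2}{1+Y_\alpha^2}-d,\qquad Z=\sum_\alpha\frac{Y_\alpha^4}{(1+Y_\alpha^2)^2}.
\]

\begin{lemma}\label{l:norm}
Let $d=o(n)$. For any nonrandom sequence $(\bX,a,s)$ with $U=o(\sqrt{nd})$, $V=o(d)$, and $Z=o(d)$,
\[
\frac{\|\x(\bX-a)\|^2}{p\,w_{a,s}}=e^{-V^2/(2d)}+o(1),\qquad
\frac{\|P\x(\bX)\|^2}{p\,w_{a,s}}=e^{-V^2/(2d)-U^2/n}+o(1).
\]
\end{lemma}

\section{Proofs}\label{proofs}

Below, $C$ and $c_1,c_2,\ldots$ are positive constants that do not depend on $n$, and $C$ may change from line to line.

Index the standard basis of $(\bC^2)^{\otimes n}$ by subsets of $\{1,\ldots,n\}$, and call the size of the subset its degree. We regard $\bR^p$ as the real span of the basis vectors of degree $d$. Given $\bX,a,s$, put
\[
\psi_\alpha=\frac{(1,Y_\alpha)}{\sqrt{1+Y_\alpha^2}},\qquad\psi=\psi_1\otimes\cdots\otimes\psi_n,\qquad\varkappa=\delta^d(1-\delta)^{n-d},
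\]
and let $\psi^{(d)}$ be the part of $\psi$ of degree $d$. Since $w_{a,s}=\varkappa z^{-d}\prod_\alpha(1+Y_\alpha^2)$,
\begin{equation}\label{eq:psi}
\x(\bX-a)=\sqrt{w_{a,s}/\varkappa}\;\psi^{(d)},\qquad P\x(\bX)=\sqrt{w_{a,s}/\varkappa}\;P\psi .
\end{equation}
By Stirling's formula, $p\varkappa\sim(2\pi d(1-\delta))^{-1/2}$.

We use the following classical facts \cite{FH}. Under $SU(2)\times S_n$,
\[
(\bC^2)^{\otimes n}=\bigoplus_{j\leqslant n/2}\mathrm{Sym}^{n-2j}(\bC^2)\otimes S^{(n-j,j)},
\]
where the Specht modules $S^{(n-j,j)}$ are absolutely irreducible and pairwise non-isomorphic. Also, $\bR^p=H_0\oplus\cdots\oplus H_d$, where $H_j$ is a real copy of $S^{(n-j,j)}$ of dimension
\[
q_j=\binom nj-\binom n{j-1}=\binom nj\frac{n-2j+1}{n-j+1}.
\]
Let $P_j$ be the projection onto $H_j$, so that $P=P_d$. Every copy of $S^{(n-j,j)}$ has the form $f\otimes S^{(n-j,j)}$ with a unit vector $f$. By Schur's orthogonality relations, the orthogonal projection $Q$ onto it satisfies, for product vectors $\psi,\psi'$,
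\begin{equation}\label{eq:Q}
\langle\psi,Q\psi'\rangle=(n-2j+1)\int_{SU(2)}\overline{\langle f,gf\rangle}\prod_\alpha\langle\psi_\alpha,g\psi'_\alpha\rangle\,dg .
\end{equation}
Here $dg$ is the Haar probability measure. For $Q=P$, the vector $f$ has highest weight and $\overline{\langle f,gf\rangle}=g_{22}^{\,n-2d}$.

Let $\cF$ be the $\sigma$-algebra generated by the order statistics of each of the samples $\bX_1,\ldots,\bX_N$. Given $\cF$, the samples are independent uniform rearrangements of fixed vectors.

We now state the auxiliary lemmas.

\begin{lemma}\label{l:min}
Let $0<\delta\leqslant1/2$, and let $X$ be any square-integrable variable whose atoms have mass less than $1-\delta$. Each function minimized in \eqref{eq:La} has exactly one local minimum $(a_\theta,s_\theta)$. It is the global minimum, and it is continuous in $(\theta,\delta)$.
\end{lemma}

Write $\ell=\ell_{a_\theta,s_\theta}(X_1)$ and $w_\theta=w_{a_\theta,s_\theta}$. Let $\p_\theta$ be the product measure with density $w_\theta^\theta e^{-n\theta\Lambda_\theta}$ with respect to the law of $\bX$, so that $\p_0=\p$. Its relative entropy per coordinate is $D_\theta=\theta(\e_\theta\ell-\Lambda_\theta)$. Differentiating in $a$ and $s$ at the minimum gives
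\begin{equation}\label{eq:crit}
\e_\theta\frac{Y_1}{1+Y_1^2}=0,\qquad\e_\theta\frac{Y_1^2}{1+Y_1^2}=\delta .
\end{equation}

For $\xi\in\bR^3$, let $\wh\xi=\left(\begin{smallmatrix}\xi_3&\xi_1-i\xi_2\\ \xi_1+i\xi_2&-\xi_3\end{smallmatrix}\right)$ and $g_\xi=\exp(i\wh\xi)$. The Bloch vector of a unit vector $\phi\in\bC^2$ is the unit vector $\mathbf b\in\bR^3$ with $\langle\phi,\wh\xi\phi\rangle=\xi\cdot\mathbf b$ for all $\xi$. For $\psi_\alpha$, it is $(2Y_\alpha,0,1-Y_\alpha^2)/(1+Y_\alpha^2)$.

\begin{lemma}\label{l:lap}
Let $\phi_1,\ldots,\phi_L$ have Bloch vectors $\mathbf b_\alpha$. Put $\bbm=\sum_\alpha\mathbf b_\alpha$, and let $M=\sum_\alpha(I-\mathbf b_\alpha\mathbf b_\alpha^\top)$ be invertible. If $\chi$ is measurable, $|\chi|\leqslant1$, and $\chi(-g)=(-1)^L\chi(g)$, then
\[
\Big|\int\chi(g)\prod_\alpha\langle\phi_\alpha,g\phi_\alpha\rangle\,dg-\frac1{\pi^2}\int_{\bR^3}\chi(g_\xi)e^{i\xi\cdot\bbm-\xi^\top M\xi/2}d\xi\Big|\leqslant\frac{C}{\sqrt{\lambda_{\min}(M)\det M}} .
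\]
\end{lemma}

\begin{lemma}\label{l:ov}
Let $\delta\to\delta_0\in[0,1/2]$, and let all atoms of $X$ have mass less than $1-\delta_0$. There are finitely many disjoint compact sets $A_l$, at least two, and open intervals $J_l\ni\p(X\in A_l)$ bounded away from $0$, with the following property. Call $\bX$ \emph{balanced} if, for each $l$, the fraction of its coordinates in $A_l$ lies in $J_l$. For every $C$, there is $c_1>0$ such that, for large $n$,
\[
\p\Big(\int\prod_\alpha|\langle\psi_{\varpi(\alpha)},g\phi_\alpha\rangle|\,d\nu(g)>2e^{-c_1d}\Big)\leqslant\frac{e^{-c_1d}}p .
\]
Here $\varpi$ is a uniform permutation, $\bX$ is any fixed balanced vector, $|a|+|\ln s|\leqslant C$, the $\phi_\alpha\in\bC^2$ are any unit vectors, and $\nu$ is any probability measure on $SU(2)$.
\end{lemma}

\begin{lemma}\label{l:G}
Let $d=o(n)$. There are a constant $C_0$ and permutation-invariant sets $G=G_n$ of balanced vectors such that the following holds for large $n$.

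{\rm(a)} Let the $X_\alpha$ be i.i.d. with density $f_n$ with respect to the law of $X$, where $f_n\to1$ pointwise and $f_n(x)\leqslant2(1+\delta x^2)$. Then $\bX\notin G$ with probability at most $e^{-(C_0+2)d}$.

{\rm(b)} Uniformly on $G$, the infimum defining $w$ is attained at a unique point, at which $|a|+|\ln s|=O(1)$, $U=V=0$, and $Z=o(d)$. Moreover, $w\geqslant e^{-C_0d}$ on $G$.
\end{lemma}

\begin{lemma}\label{l:cmp}
For each $n$, let $\bR^q=\bigoplus_jE_j$ be an orthogonal sum of pairwise non-isomorphic, absolutely irreducible orthogonal representations of a compact group. Put $q_j=\dim E_j$ and $\kappa=q/\min_jq_j$. Let
\[
\y_i=\sqrt{\omega_i}\sum_j\sqrt{q_j/q}\;h_{ij},\qquad h_{ij}\in E_j,
\]
be finitely many independent vectors with invariant laws. Assume that $\omega_i$ and $\|h_{ij}\|$ are nonrandom, $\|h_{ij}\|\leqslant1$, $0<\omega_i\leqslant L$, and $\sum_i\omega_i\leqslant Lq$, with $L$ fixed. Assume also that
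\[
\p(|\langle h_{ij},h_{i'j}\rangle|>\eta)\leqslant\eta/q\quad\text{for all }j\text{ and }i\ne i',
\]
where $\kappa^m(\eta+1/q)\to0$ for every $m$. If $\y_i^\circ$ are independent centered Gaussian vectors with covariances $\e\y_i\y_i^\top$, then
\[
\gamma\Big(\sum_i\y_i\y_i^\top\Big)-\e\,\gamma\Big(\sum_i\y_i^\circ\y_i^{\circ\top}\Big)\pto0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:norm}]
The number $\|\psi^{(d)}\|^2$ is the probability that a sum of independent Bernoulli variables with means $Y_\alpha^2/(1+Y_\alpha^2)$ equals $d$. This sum has mean $d+V$ and variance $d+V-Z\sim d$. The local limit theorem for Bernoulli sums gives $\|\psi^{(d)}\|^2=(2\pi d)^{-1/2}(e^{-V^2/(2d)}+o(1))$. The first formula now follows from \eqref{eq:psi}.

For the second, use \eqref{eq:Q} with $Q=P$. Apply Lemma \ref{l:lap} with $\chi=1$ to $\psi_1,\ldots,\psi_n$ and $n-2d$ copies of $(0,1)$. Then $\bbm=(2U,0,-2V)$, $M_{12}=M_{23}=0$, and
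\[
M_{33}=4(d+V-Z),\quad M_{22}=2n-2d,\quad M_{11}=M_{22}-M_{33},\quad M_{13}=-2U+O(d)=o(\sqrt{nd}).
\]
So $\xi^\top M\xi\sim2n\xi_1^2+2n\xi_2^2+4d\xi_3^2$ uniformly in $\xi$, and
\[
\|P\psi\|^2=\frac{n(2\pi)^{3/2}}{\pi^2\sqrt{16n^2d}}\big(e^{-\bbm^\top M^{-1}\bbm/2}+o(1)\big)=\frac{e^{-V^2/(2d)-U^2/n}+o(1)}{\sqrt{2\pi d}}.\qedhere
\]
\end{proof}

By Lemmas \ref{l:norm} and \ref{l:G}(b), if $d=o(n)$, then
\begin{equation}\label{eq:w}
\|P\x\|^2=(1+o(1))\,p\,w\quad\text{uniformly on }G.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:1}]
Put $q=q_d$ and $h_i=P\x_i/\|P\x_i\|$ for $\bX_i\in G$. Sums over $i$ run over these samples. For any $\cF$-measurable weights $\omega_i\geqslant0$, consider $S=\sum_i\omega_ih_ih_i^\top$ on $H_d$ and
\[
\wh\Psi(x)=x+\frac1q\sum_i\frac{x\omega_i}{1+x\omega_i}.
\]
We first show that
\begin{equation}\label{eq:S}
\gamma(S)-\wh\gamma\pto0,\quad\text{where }\wh\Psi(\wh\gamma)=1 .
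\end{equation}
It is enough to consider an arbitrary nonrandom sequence of order statistics and weights. The $h_i$ are then independent, and $\e h_ih_i^\top=I/q$ by Schur's lemma. The Sherman-Morrison formula gives
\begin{equation}\label{eq:SM}
1-\gamma(S)=\frac1q\sum_i\frac{\omega_iR_i}{1+\omega_iR_i},\qquad R_i=h_i^\top(I+S-\omega_ih_ih_i^\top)^{-1}h_i .
\end{equation}
As $\e R_i\leqslant\e\gamma(S)+1/q$, Jensen's inequality yields $\e\gamma(S)\geqslant\wh\gamma-1/q$. It therefore suffices to prove that $\gamma(S)\leqslant x+o_\p(1)$ for $x=\wh\gamma+\ve$ and each fixed $\ve>0$. We may assume that $x<1$.

Decreasing the weights increases $\gamma(S)$. We have $\wh\Psi(x)\geqslant1+\ve$, and truncating the weights at $\ve^{-2}$ divides $\wh\Psi(x)$ by at most $1+\ve$. Decrease them further until $\wh\Psi(x)=1$. Then $\sum_i\omega_i\leqslant q(1+\ve^{-2})/\ve$.

For each sample, form $\psi$ at its own minimizing $(a,s)$. Then $h_i=P\psi/\|P\psi\|$ and $\|P\psi\|^{-2}\leqslant C\sqrt d$. Since $|g_{22}|^2$ is uniform on $[0,1]$, the measure $(n-2d+1)|g_{22}|^{n-2d}dg$ has mass at most $2$. By \eqref{eq:Q} and Lemma \ref{l:ov}, Lemma \ref{l:cmp} applies with one component and $\eta=C\sqrt d\,e^{-c_1d}$. We may thus replace the $h_i$ by independent $N(0,I/q)$ vectors. For those, $\e|R_i-\gamma(S)|\leqslant Cq^{-1/2}$, so \eqref{eq:SM} gives $\e|\wh\Psi(\gamma(S))-1|\to0$. As $\wh\Psi'\geqslant1$, we get $\e|\gamma(S)-x|\to0$. This proves \eqref{eq:S}.

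Let $t=t(n)\geqslant t_0:=e^{-(C_0+1)d}$ and take $\omega_i=\|P\x_i\|^2/(Nt)$. We have $w\leqslant w_{0,1}$, and $\|\x\|^2\leqslant C\sqrt d\,p\,w_{0,1}$ by \eqref{eq:psi}. Lemma \ref{l:G}(a) with $f_n(x)=1-\delta+\delta x^2$ gives
\[
t^{-1}\,\e\,(w+\|\x\|^2/p)\mathbf 1(\bX\notin G)\leqslant C\sqrt d\,e^{-d}.
\]
So the samples outside $G$ contribute $o_\p(p)$ to $\tr\wh\Sigma/t$. Together with interlacing and $q\sim p$, this shows that $\gamma(\wh\Sigma/t)=\gamma(S)+o_\p(1)$.

Put $\Psi(x)=x+\e[xw/(t+xwp/N)]$. For nonrandom $x\in(0,2]$, the last display and \eqref{eq:w} give $\e\wh\Psi(x)=(1+o(1))\Psi(x)+o(1)$. Also, $\var\wh\Psi(x)\leqslant\e\wh\Psi(x)/q$. Taking $x=\gamma_n(t)\pm\ve$ when positive and using $\Psi'\geqslant1$, we obtain $\wh\gamma-\gamma_n(t)\pto0$.

We have proved convergence along every sequence $t\geqslant t_0$. Both functions of $t$ are increasing and at most $1$, and $\gamma_n$ is continuous and tends to $1$ at infinity. So the convergence is uniform on $[t_0,\infty)$. On $G$ we have $w/t_0\geqslant e^d$, and \eqref{eq:mp} gives $\gamma_n(t_0)\leqslant(1-N/p)_++o(1)$. Both functions are at least $(1-N/p)_+$, so monotonicity covers $t<t_0$ as well.
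\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
The functions minimized in \eqref{eq:La} lie between $\e\ell_{a,s}$ and $\ln\e e^{\ell_{a,s}}$. After division by $\delta$, both bounds tend locally uniformly to
\[
F(a,s)=(1+a^2)/s^2-1+\ln s^2,
\]
which is nonnegative and vanishes only at $(0,1)$. Hence there is a local minimum near $(0,1)$. By Lemma \ref{l:min}, $(a_\theta,s_\theta)\to(0,1)$ uniformly in $\theta$.

Take any $(a,s)\to(0,1)$. Then $\ell_{a,s}(X)/\delta\to X^2-1$ and $|\ell_{a,s}(X)|\leqslant C\delta+C\ln(1+\delta X^2)$. The densities proportional to $e^{\theta'\ell_{a,s}}$, $0\leqslant\theta'\leqslant1$, tend to $1$ and are eventually at most $2(1+\delta x^2)$. We have $(1+x)\ln^m(1+x)\leqslant Cx^2$ for $x\geqslant0$ and $m=2,3$. By dominated convergence, under these densities and uniformly in $\theta'$,
\begin{equation}\label{eq:mom}
\var\ell_{a,s}\sim\sigma^2/n,\qquad\e|\ell_{a,s}|^3=o(\sigma^2/n).
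\end{equation}
Similarly, $\e\ell_{a,s}=\delta F(a,s)-(1/2+o(1))\sigma^2/n$ under $\p$. The variance in \eqref{eq:mom} is the second derivative of $\ln\e e^{\theta'\ell_{a,s}}$ in $\theta'$. Integrating it and using $F\geqslant0=F(0,1)$, we get, uniformly in $\theta$,
\begin{equation}\label{eq:LD}
n\Lambda_\theta=\Big(\frac{\theta-1}2+o(1)\Big)\sigma^2,\qquad nD_\theta=\Big(\frac{\theta^2}2+o(1)\Big)\sigma^2 .
\end{equation}

Let $T=\ln w_\theta-n\e_\theta\ell$. Under $\p_\theta$, the Berry-Esseen error for $T$ is $o(1/\sigma)$ by \eqref{eq:mom}. So $T/\sigma$ is asymptotically standard normal, and
\begin{equation}\label{eq:loc}
\sigma\p_\theta(T\in J)\to|J|/\sqrt{2\pi},\qquad\sup_x\sigma\p_\theta(x\leqslant T\leqslant x+1)\leqslant C
\end{equation}
for each bounded interval $J$. The second bound also holds for the sum over either half of the coordinates.

Put $\Delta=U^2/n+(V^2+Z)/d$, evaluated at $(a_\theta,s_\theta)$. By \eqref{eq:crit}, $\e_\theta U^2\leqslant d$ and $\e_\theta V^2\leqslant\e_\theta Z=o(d)$, so $\e_\theta\Delta\to0$. Moreover, $\Delta\leqslant2\Delta'+2\Delta''$, where $\Delta',\Delta''$ are formed in the same way from the two halves of the coordinates, with $V$ centered in each half. Each of them has mean $o(1)$ and is independent of the other half. Hence $\sigma\e_\theta\Delta\mathbf 1(T\in J)\to0$. Also, $\sigma\p_\theta(\bX\notin G)\to0$ by Lemma \ref{l:G}(a). Lemma \ref{l:norm} and \eqref{eq:w} now give, for every $\ve>0$,
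\begin{equation}\label{eq:ww}
\p_\theta(|w/w_\theta-1|>\ve)\to0,\qquad\sigma\p_\theta(|w/w_\theta-1|>\ve,\ T\in J)\to0 .
\end{equation}

(a) Take $\theta=0$. Then $(\ln w-n\Lambda_0)/\sigma$ is asymptotically standard normal. For $t=\exp(n\Lambda_0+\sigma x)$ and fixed $\gamma>0$, the right side of \eqref{eq:mp} tends to $(1-\Phi(x))/\rho$. By Theorem \ref{th:1},
\[
\frac1p\sum_{k}\frac{\lambda_k}{\lambda_k+t}\pto1\wedge\frac{1-\Phi(x)}\rho .
\]
Since $\sigma\to\infty$ and the limit is continuous in $x$, the fraction of eigenvalues above $t$ has the same limit. This and \eqref{eq:LD} prove (a).

(b) By \eqref{eq:LD} and continuity, there is $\theta=\theta(n)\to\beta$ with $N/p=\sigma e^{nD_\theta}$. Put $t_n'=e^{n\e_\theta\ell}p/N$. We have $d\p/d\p_\theta=e^{-nD_\theta-\theta T}$. For fixed $t,\gamma>0$, the right side of \eqref{eq:mp} at the point $t_n't$ is therefore
\[
\sigma\,\e_\theta\Big[e^{-\theta T}\frac{\gamma e^Tw/w_\theta}{t+\gamma e^Tw/w_\theta}\Big]\longrightarrow\frac1{\sqrt{2\pi}}\int_\bR\frac{\gamma e^{(1-\beta)x}}{t+\gamma e^x}\,dx=c_\beta\Big(\frac\gamma t\Big)^\beta,\qquad c_\beta=\frac{\sqrt{\pi/2}}{\sin\pi\beta}.
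\]
For $T$ in a bounded interval we used \eqref{eq:loc} and \eqref{eq:ww}. The remaining values of $T$ are controlled by \eqref{eq:loc}, because $w\leqslant w_\theta$ bounds the integrand by $Ce^{-\theta T}(1\wedge e^T)$. Theorem \ref{th:1} now gives the claim with $t_n=c_\beta^{1/\beta}t_n'$. As $\e_\theta\ell=\Lambda_\theta+D_\theta/\theta$, the asymptotics of $\ln t_n$ follow from \eqref{eq:LD}.

(c) By the inequality of arithmetic and geometric means, $(a_1,s_1)=(0,1)$ and $\Lambda_1=0$. So $\e_1\ell=D_1=I(\delta)$, and $nI(\delta)\sim\sigma^2/2$ by \eqref{eq:LD}. The right side of \eqref{eq:mp} is
\[
\e_1\Big[\frac w{w_1}\,\frac{\gamma}{t+\gamma wp/N}\Big]\to\frac{\gamma\,\Phi(y)}t,
\]
by \eqref{eq:ww} and the asymptotic normality of $T/\sigma$. Thus $\gamma_n(t)\to t/(t+\Phi(y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Fix $\theta\in[0,1]$, and work with $(a,s)=(a_\theta,s_\theta)$ and $b=a^2/s^2$. These converge by Lemma \ref{l:min}.

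\emph{Step 1: factorization.} Let $\Sigma=\e_\theta[\x\x^\top/w_\theta]$. By \eqref{eq:crit}, the expectations of $1,X_1,X_1^2$ against $e^{-\ell}d\p_\theta$ are $s^{-2\delta}$ times $1,a,a^2+s^2$. Hence
\[
\Sigma_{SS'}=(1+b)^{|S\cap S'|}b^{d-|S\cap S'|}=\sum_{l=0}^db^l\binom{|S\cap S'|}{d-l}.
\]
The matrix with entries $\binom{|S\cap S'|}{d-l}$ acts on $H_j$ as the scalar $\binom{d-j}l\binom{n-d-j+l}l$; see \cite[Chapter 6]{GM}. Write $j'=d-j$ and $j''=n-d-j$. Then $\Sigma=\sum_j\tau_jP_j$, where
\begin{equation}\label{eq:tau}
\tau_j=\sum_l\binom{j'}l\binom{j''+l}lb^l,\qquad\tau_0\geqslant\ldots\geqslant\tau_d=1 .
\end{equation}
Put $\y=\Sigma^{-1/2}\x/\sqrt{w_\theta}$ and $r_j=\|P_j\y\|^2/q_j$. Then $\e_\theta r_j=1$, and $r_j$ is a symmetric function of $\bX$.

Given $\ve>0$, call $j\leqslant d$ \emph{large} if $\binom nj\geqslant\ve p$. The other components have total dimension less than $\ve p$. Constants may now depend on $\ve$. Since $\binom nj/p\leqslant e^{-j'j''/n}$, every large $j$ has $j'j''\leqslant Cn$. So, for large $j<d$,
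\begin{equation}\label{eq:tb}
\ln\tau_j\leqslant j'\ln(Cj''/j')\leqslant C\sqrt n\,(j'/j'')^{1/4}.
\end{equation}

Expanding $\prod_{\alpha\in S}(a+Y_\alpha/\sqrt z)$ shows that $P_j\y=K_j\psi$, where the nonrandom linear map $K_j$ commutes with $S_n$ and involves only coordinates of degree at most $d$. By Schur's lemma, $K_j^\top K_j=k_jQ_j$, where $k_j>0$ and $Q_j$ projects onto a copy of $S^{(n-j,j)}$ supported on those coordinates. By \eqref{eq:crit}, $\e_\theta\psi\psi^\top=\operatorname{diag}(1-\delta,\delta)^{\otimes n}$. As $\delta\leqslant1/2$, this matrix is at least $\varkappa$ in degrees up to $d$. So $\e_\theta r_j=1$ implies $k_j\leqslant1/\varkappa\leqslant C\sqrt n\,p$. By \eqref{eq:Q} and the formula for $q_j$, for large $j$ and any two samples,
\begin{equation}\label{eq:chi}
\frac{\langle P_j\y,P_j\y'\rangle}{q_j}=n^{3/2}\int\chi_j(g)\prod_\alpha\langle\psi_\alpha,g\psi'_\alpha\rangle\,dg,
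\end{equation}
where $\chi_j$ is nonrandom, $|\chi_j|\leqslant C$, and $\chi_j(-g)=(-1)^n\chi_j(g)$. In particular, $r_j\leqslant Cn^{3/2}$.

Steps 2--4 prove (a), and there $\theta=0$.

\emph{Step 2: the components do not vanish.} We claim that
\begin{equation}\label{eq:pos}
\lim_{\ve'\to0}\,\varlimsup_{n\to\infty}\,\max_{j\text{ large}}\p(r_j<\ve')=0 .
\end{equation}
Form $\bbm$ and $M$ from $\psi_1,\ldots,\psi_n$. The matrix $M_0=\lim\e M/n$ is positive definite. Otherwise, at $\delta_0$, the Bloch vector $\mathbf b_1$ would take only two opposite values. Then $X$ is two-valued, so $\delta_0<1/2$. Since $\e\mathbf b_1=(0,0,1-2\delta_0)$, these values are $\pm(0,0,1)$. But $\mathbf b_1$ never equals $(0,0,-1)$.

By Hoeffding's inequality, $M\geqslant nM_0/2$ outside an event of exponentially small probability. When this holds, \eqref{eq:chi} and Lemma \ref{l:lap} give $r_j\leqslant C_1$ for all large $j$. Hence the $r_j$ are uniformly integrable. The same lemma gives
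\[
r_j=F_{n,j}\Big(\frac{\bbm-\e\bbm}{\sqrt n}\Big)+o_\p(1),\qquad F_{n,j}(x)=\int_{\bR^3}\chi_{n,j}(\xi)e^{i\xi\cdot x-\xi^\top M_0\xi/2}d\xi,
\]
with nonrandom $|\chi_{n,j}|\leqslant C$. The functions $F_{n,j}$ are entire and locally uniformly bounded on $\bC^3$.

Along any sequence of pairs $(n,j)$, Montel's theorem and the central limit theorem provide a subsequence on which $r_j$ converges in law to $F(W)$. Here $F$ is entire and $W$ is a centered Gaussian vector. As $\e F(W)=1$, the function $F$ is not identically zero on the linear space that supports $W$. Its zeros in that space are then a null set, so $F(W)\ne0$ a.s. This proves \eqref{eq:pos}.

\emph{Step 3: corners are almost invertible.} Order the samples so that their values of $w_0$ decrease, and denote these values by $w_{(1)}\geqslant\ldots\geqslant w_{(N)}$. Let $B$ have rows $\y_i^\top/\sqrt N$. For nonrandom $k$ and $j$, consider the block of $B$ formed by the first $k$ rows and the columns in $H_0\oplus\cdots\oplus H_j$. We claim that all but $o_\p(p)$ of its $k\wedge\binom nj$ singular values exceed $1/n$.

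Deleting rows or columns does not increase singular values. Delete the components that are not large, and let $q$ be the remaining dimension. We may assume that $q\geqslant\ve p$. Choose $\ve'$ so that the probabilities in \eqref{eq:pos} are eventually below $\ve^2$. Delete a sample if it is not balanced, if $r_l>C_1$ for some large $l$, or if the remaining components with $r_l<\ve'$ have total dimension above $\ve q$. By Markov's inequality and the law of large numbers, at most $2\ve N$ samples are deleted with probability $1-o(1)$. Delete further rows, if necessary, to leave $k'\leqslant(1-2\ve)q$ of them. All these choices are $\cF$-measurable, and we condition on $\cF$.

Let $B'$ be the resulting block. Let $B^\circ$ have independent centered Gaussian rows with the same second moments. A row of $B^\circ$ has covariance at least $\ve'/N$ on a subspace of codimension at most $\ve q$. This subspace meets the orthogonal complement of the other rows in dimension at least $\ve q$. So the distance $\varrho_i$ from the row to the span of the others satisfies $\e\varrho_i^{-2}\leqslant N/(\ve'(\ve q-2))\leqslant C$. The negative second moment identity $\tr(B^\circ B^{\circ\top})^{-1}=\sum_i\varrho_i^{-2}$ of \cite[Lemma A.4]{TV} gives
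\[
q\big(1-\e\gamma(B^{\circ\top}B^\circ/t)\big)\geqslant k'-Ctk'\geqslant k'-\ve p
\]
for a small fixed $t>0$.

By \eqref{eq:chi} and Lemma \ref{l:ov}, Lemma \ref{l:cmp} applies to the rows of $B'/\sqrt t$, with $h_{il}=P_l\y_i/\sqrt{C_1q_l}$, $\kappa\leqslant(n+1)/\ve$, and $\eta=Cn^{3/2}e^{-c_1d}$. Therefore the squared singular values $x$ of $B'$ satisfy $\sum x/(x+t)\geqslant k'-\ve p-o_\p(p)$. With probability $1-o(1)$, at least $k'-2\ve p$ singular values exceed $1/n$. Since $\ve$ is arbitrary, the claim follows.

\emph{Step 4: the eigenvalues.} The $\lambda_k$ are the squared singular values of
\[
\operatorname{diag}(\sqrt{w_{(i)}})\,B\,\Sigma^{1/2}.
\]
Let $j$ be the least index with $\binom nj\geqslant k$, and let $l=\lceil\ve p\rceil$. All statements in this step hold with probability $1-o(1)$. Step 3 gives at once
\begin{equation}\label{eq:low}
\lambda_{k-l}\geqslant n^{-2}w_{(k)}\tau_j .
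\end{equation}

For the upper bound, split the rows of $B$ after the first $k$ and the columns after $H_{j-1}$. The corner $B_{11}$ has fewer columns than rows. By Step 3, a change of rank at most $l$ turns it into a matrix $\widetilde B_{11}$ with a left inverse $R$ of norm at most $n$. We have
\[
\begin{pmatrix}\widetilde B_{11}&B_{12}\\B_{21}&B_{22}\end{pmatrix}
=\begin{pmatrix}I\\B_{21}R\end{pmatrix}\begin{pmatrix}\widetilde B_{11}&B_{12}\end{pmatrix}
+\begin{pmatrix}0&0\\0&B_{22}-B_{21}RB_{12}\end{pmatrix}.
\]
The first term has rank at most $k$. Since $\e\tr B^\top B=p$, each block of $B$ has at most $l$ singular values above $n$. So the second term has at most $3l$ singular values above $2n^3$. Its nonzero rows and columns carry weights at most $\sqrt{w_{(k)}}$ and $\sqrt{\tau_j}$. Hence
\begin{equation}\label{eq:up}
\lambda_{k+4l+1}\leqslant4n^6w_{(k)}\tau_j .
\end{equation}

By the central limit theorem for $\ln w_0$ and the convergence of empirical quantiles,
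\[
(\ln w_{(k)}-n\Lambda_0(\delta))/\sqrt n\pto v\,\Phi^{-1}(1-\rho u).
\]
If $c=\infty$, then $j'/j''\leqslant Cn/(n-2d)^2\to0$, and \eqref{eq:tb} gives $\ln\tau_j=o(\sqrt n)$. If $c<\infty$, then $(n-2j)/\sqrt n\to h$, so $2j'/\sqrt n\to h-c$ and $2j''/\sqrt n\to h+c$. By Stirling's formula,
\[
\ln\binom{j''+i}i=\inf_{0<y<1}\{-j''\ln(1-y)-i\ln y\}+O(\ln n).
\]
Insert this in \eqref{eq:tau} and keep the largest term. The exponent is concave in the summation index and convex in $\ln y$, so the minimax theorem gives
\[
\ln\tau_j=\inf_{0<y<1}\{j'\ln(1+b/y)-j''\ln(1-y)\}+o(\sqrt n).
\]
In both cases, $n^{-1/2}\ln\tau_j\to\Theta_{b,c}(u)$. The limits are continuous in $u$. Applying \eqref{eq:low} and \eqref{eq:up} with shifted $k$ and letting $\ve\to0$ proves (a).

\emph{Step 5: proof of \textup{(b)}.} Take $\ve<u\wedge(1-u)$ and let $\Pi$ be the sum of $P_j$ over large $j$. Let $0<\theta\leqslant1$. By \eqref{eq:tb} and $r_j\leqslant Cn^{3/2}$, we have $\|\Pi\x\|^2\leqslant e^{o(n)}pw_\theta$. The eigenvalues of a Gram matrix majorize its diagonal, so
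\[
\e\tr(\Pi\wh\Sigma\Pi)^\theta\leqslant N\,\e(\|\Pi\x\|^2/N)^\theta\leqslant p\,(N/p)^{1-\theta}e^{n\theta\Lambda_\theta+o(n)}.
\]
By interlacing, $(k-\ve p)\lambda_k^\theta\leqslant\tr(\Pi\wh\Sigma\Pi)^\theta$. Markov's inequality gives the upper bound.

For the lower bound, take $0<\theta<1$ with $D_\theta+\ve<r$ at $\delta_0$. Let $f=d\p_\theta/d\p$ and $E=\{|\ln w_\theta-n\e_\theta\ell|\leqslant\ve n\}$. As $\ell$ has an exponential moment under $\p_\theta$, uniformly in $n$, the probability $\p_\theta(E^c)$ is exponentially small. On $E$,
\[
f\leqslant e^{n(D_\theta+\ve)},\qquad w_\theta/f\geqslant e^{n(\e_\theta\ell-D_\theta-\ve)}.
\]
Let $A$ be the average of $\mathbf 1_Ef\,\Pi\y\y^\top\Pi$ over the $N$ samples. Then
\[
\e A=\sum_{j\text{ large}}\e_\theta[r_j\mathbf 1_E]P_j=(1+o(1))\Pi,\qquad\e\tr(A-\e A)^2\leqslant\frac{Cn^3p^2e^{n(D_\theta+\ve)}}N=o(p).
\]
So the $k$-th eigenvalue of $A$ exceeds $1/2$ with probability $1-o(1)$. Since $\Sigma\geqslant I$,
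\[
n^{-1}\ln\lambda_k\geqslant\e_\theta\ell-D_\theta-\ve-o_\p(1)=\Lambda_\theta+\frac{1-\theta}\theta D_\theta-\ve-o_\p(1).
\]
The function $D_\theta$ is continuous and nonnegative on $[0,1)$, and $D_0=0$. Let $\ve\to0$, and let $\theta$ increase to the first point where $D_\theta=r$, or to $1$ if there is none. This gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
Take $a=0$ and choose $z$ so that $\e V=0$. Then $z\sim\delta$, $\e V^2\leqslant\e Z=o(d)$, and $\var U\leqslant d$. Since $\e X=0$, we have $\e[X/(1+zX^2)]\to0$, so $U=o_\p(\sqrt{nd})$. The odd moments of order below $m$ vanish, and therefore
\[
\frac{(\e U)^2}n=nz\Big(\e\frac X{1+zX^2}\Big)^2=nz^m\Big(\e\frac{X^m}{1+zX^2}\Big)^2\to\zeta .
\]
For symmetric $X$, $\e U=0$ and we put $\zeta=0$. Lemma \ref{l:norm} gives $\|P\x\|^2/\|\x\|^2\pto e^{-\zeta}$.

Discard the $o_\p(N)$ samples outside $G$, compress $\wh C$ to $H_d$, and apply \eqref{eq:S} with $\omega_i=p\|P\x_i\|^2/(Nt\|\x_i\|^2)$. It follows that $\gamma(\wh C/t)$ converges in probability to the solution of $1-\gamma=\gamma e^{-\zeta}/(t+\rho\gamma e^{-\zeta})$. This is the equation of the dilated MP law.
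\end{proof}

\section*{Supplementary material}

\begin{proof}[Proof of Lemma \ref{l:min}]
We use the convexity argument for the conformal barycenter \cite{DE}. With $y=z^{-1/2}$, up to an additive constant,
\[
\ell_{a,s}(x)=\ln\frac{(x-a)^2+y^2}y+(1-2\delta)\ln\frac1y .
\]
On the hyperbolic half-plane of points $(a,y)$, the two logarithms are the Busemann functions of the boundary points $x$ and $\infty$. A Busemann function is $1$-Lipschitz and convex. It is strictly convex on each geodesic that does not end at its boundary point. Along a ray, its slope tends to $-1$ if the ray ends at that point and to $1$ otherwise.

So $\e\ell_{a,s}$ is the integral of Busemann functions against a measure of total mass $2-2\delta$, all of whose atoms are less than half of that mass. It is therefore strictly convex, and it has a positive limiting slope along every ray. Hence it tends to infinity at the boundary. For $\theta>0$, the function $\e e^{\theta\ell_{a,s}}\geqslant e^{\theta\e\ell_{a,s}}$ is also strictly convex and tends to infinity. This gives existence and uniqueness. The functions in \eqref{eq:La} are jointly continuous in all variables, so nearby parameters have a local minimum nearby. This gives continuity.
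\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lap}]
The integrand is invariant under $g\mapsto-g$. So we may integrate over $g=g_\xi$, $|\xi|\leqslant\pi/2$, with density $\pi^{-2}(\sin|\xi|/|\xi|)^2$. We have
\[
\langle\phi_\alpha,g_\xi\phi_\alpha\rangle=\cos|\xi|+i\,\frac{\xi\cdot\mathbf b_\alpha}{|\xi|}\sin|\xi| .
\]
This is the characteristic function, at $|\xi|$, of a random sign with mean $\xi\cdot\mathbf b_\alpha/|\xi|$. Let $v_\alpha$ be the variance of this sign, so that $|\xi|^2\sum_\alpha v_\alpha=\xi^\top M\xi$. The factor has modulus at most $\exp(-2|\xi|^2v_\alpha/\pi^2)$. It differs from $\exp(i\xi\cdot\mathbf b_\alpha-|\xi|^2v_\alpha/2)$ by at most $C|\xi|^3v_\alpha$.

Replace the factors one at a time, replace the density by $\pi^{-2}$, and extend the integral to $\bR^3$. The total error is at most
\[
C\int_{\bR^3}|\xi|\,(1+\xi^\top M\xi)\,e^{-2\xi^\top M\xi/\pi^2}d\xi\leqslant C(\lambda_{\min}(M)\det M)^{-1/2}.\qedhere
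\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ov}]
Let $\mathrm h(\delta_0)=-\delta_0\ln\delta_0-(1-\delta_0)\ln(1-\delta_0)$, so that $p=e^{n\mathrm h(\delta_0)+o(n)}$. Partition $\bR$ into $r\geqslant2$ Borel sets with probabilities $\pi_l\in(0,1-\delta_0)$. As $\delta_0\leqslant1/2$, Schur concavity shows that $\mathrm H=-\sum_l\pi_l\ln\pi_l>\mathrm h(\delta_0)$. For a small $\ve>0$, choose compact subsets $A_l$ of these sets with probabilities in $J_l=(\pi_l-\ve/r,\pi_l+\ve/r)$.

To a vector assign the word whose letter $\alpha$ is $l$ if $X_\alpha\in A_l$, and $0$ if there is no such $l$. The word of a balanced vector has at most $\ve n$ zeros. After a uniform permutation, it is uniform on a set of at least $e^{n(\mathrm H-\ve_1)}$ words. A Hamming ball of radius $2\ve n$ has at most $e^{\ve_1n}$ words. Here $\ve_1\to0$ as $\ve\to0$, and we fix $\ve$ so that $c_2:=\mathrm H-\mathrm h(\delta_0)-3\ve_1>0$.

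Bloch vectors that come from different $A_l$ are at least $2c_3\sqrt\delta$ apart. Fix $g$, and let $\mathbf b_\alpha'$ be the Bloch vector of $g\phi_\alpha$. It lies at distance less than $c_3\sqrt\delta$ from the Bloch vectors of at most one $A_l$. Let $l$ be letter $\alpha$ of a target word, with an arbitrary letter if there is no such set. We have $|\langle\psi_{\varpi(\alpha)},g\phi_\alpha\rangle|^2=1-|\mathbf b_{\varpi(\alpha)}-\mathbf b_\alpha'|^2/4$. So the product in the lemma is at most $e^{-c_3^2\ve d/8}$, unless the permuted word is within distance $2\ve n$ of the target. The latter has probability at most $e^{-c_2n}/p$.

Take $c_1=c_2\wedge(c_3^2\ve/8)$. The positive part of the product minus $e^{-c_1d}$ has mean at most $e^{-c_2n}/p\leqslant e^{-2c_1d}/p$. Integrate over $\nu$ and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:G}]
Let $\bX$ be balanced, with $\delta_0=0$. For large $n$, Lemma \ref{l:min} applies to the empirical law of its coordinates. It gives a unique minimizer, at which $U=V=0$. There are two separated compact sets that each contain a positive fraction of the coordinates. So at least $c_4n$ coordinates satisfy $|X_\alpha-a|\geqslant c_4(1+|a|)$, and $V=0$ forces $z(1+a^2)\leqslant C\delta$. Hence $s$ is bounded below, and $w\geqslant(1-\delta)^ns^{2d}\geqslant e^{-C_0d}$. This defines $C_0$.

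Let $G$ consist of the balanced vectors with
\[
\sum_\alpha(1\wedge\delta X_\alpha^2)\leqslant Kd,\qquad\sum_\alpha(1\wedge\delta^2X_\alpha^4)\leqslant\ve_nd .
\]
Under the laws in (a), these sums have means at most $4d$ and $\eta_nd$, where $\eta_n=4\e X^2(1\wedge\delta X^2)\to0$. A sum of independent $[0,1]$-valued variables with mean at most $\mu$ exceeds $x>\mu$ with probability at most $(e\mu/x)^x$. Take $K$ large and $\ve_n=|\ln\eta_n|^{-1/2}$. Since the probability of not being balanced is exponentially small in $n$, this proves (a).

On $G$, at most $\ve_nd$ coordinates have $\delta X_\alpha^2>1$. The squares of the others sum to at most $Kn$. So $V=0$ gives $d\leqslant\ve_nd+2zn(K+a^2)$, and hence $z^{-1/2}\leqslant C(1+|a|)/\sqrt\delta$. Splitting the sum $U=0$ in the same way gives
\[
|a|(n-2d)\leqslant\sqrt K\,n+dz^{-1/2}\leqslant\sqrt K\,n+Cn\sqrt\delta\,(1+|a|).
\]
Thus $a=O(1)$, $z\asymp\delta$, and $s\asymp1$. Finally, $Z\leqslant C\ve_nd+Cn\delta^2=o(d)$.
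\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cmp}]
Let $S=\sum_i\y_i\y_i^\top$. Define $S'$ in the same way, giving the $h_{ij}$ independent uniform directions in $E_j$ and keeping their lengths. This spherical model also satisfies the assumptions, for the group $\prod_jO(E_j)$ and $\eta=q^{-1/4}$. Enlarging $\eta$, we use one value for both models. We show that, for each fixed $m$,
\begin{equation}\label{eq:tr}
\e\tr S^m-\e\tr S'^m=o(q).
\end{equation}

Expand the trace. Each term corresponds to a connected multigraph $\Gamma$ with $m$ edges and even degrees. Its $v$ vertices are distinct sample indices, and each edge carries a component index $j$. The term equals a nonrandom coefficient, at most $C\prod_{i\in\Gamma}\omega_i$, times
\[
t(\Gamma)=\e\prod_eK_e,\qquad K_e=\langle h_{ij},h_{i'j}\rangle\ \text{ for an edge $e=ii'$ with index $j$.}
\]

Suppose that two edges, with indices $j$ and $j'$, form a cut, and that their endpoints on one side are $i$ and $i'$. Let $F$ be the product of the $K_e$ inside that side. The map $\e[Fh_{ij}h_{i'j'}^\top]$ commutes with the group. By Schur's lemma, it is zero if $j\ne j'$, and it equals $q_j^{-1}\e[F\langle h_{ij},h_{i'j}\rangle]I$ otherwise. So either $t(\Gamma)=0$ in both models, or $t(\Gamma)=q_j^{-1}t(\Gamma_1)t(\Gamma_2)$. Here $\Gamma_1,\Gamma_2$ are the two sides, each closed up by one new edge. They are again connected with even degrees.

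All cuts of such graphs are even. So, after repeating this step, each piece is either a single vertex or a $4$-edge-connected graph with $v'\geqslant2$ vertices. A single vertex has a value in $[0,1]$, the same in both models.

A piece $\Gamma'$ of the second kind has two edge-disjoint spanning trees $T_1,T_2$, by the theorem of Nash-Williams and Tutte \cite{NW}. It has at least $2v'$ edges that are not loops, so one such edge $e_0$ lies in neither tree. As $|K_e|\leqslant1$,
\[
t(\Gamma')^2\leqslant\e\prod_{e\in T_1}K_e^2\cdot\e K_{e_0}^2\prod_{e\in T_2}K_e^2 .
\]
Since $\e h_{ij}h_{ij}^\top\leqslant(\kappa/q)I$, integrating out leaves one at a time bounds the first factor by $(\kappa/q)^{v'-1}$. In the second factor, the event $|K_{e_0}|\leqslant\eta$ contributes at most $\eta^2(\kappa/q)^{v'-1}$. On the complementary event, drop an edge of $T_2$ from the cycle created by $e_0$, and integrate out all vertices except the ends of $e_0$. This gives at most $(\kappa/q)^{v'-2}\eta/q$. Hence $|t(\Gamma')|\leqslant\sqrt{2\eta}\,(\kappa/q)^{v'-1}$.

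It follows that either $t(\Gamma)$ is the same in both models, or $|t(\Gamma)|\leqslant\sqrt{2\eta}\,(\kappa/q)^{v-1}$ in both. There are at most $\kappa^m$ choices of the component indices, and $\sum_i\omega_i\leqslant Lq$. So the difference in \eqref{eq:tr} is $O(\kappa^{2m}\sqrt\eta\,q)=o(q)$.

In the spherical model, $\y_i$ is subgaussian with variance proxy $C\omega_i/q$. Bernstein's inequality and a net argument give $\varlimsup\e\|S'\|^m\leqslant C^m$. By the method of moments, $\e\gamma(S)-\e\gamma(S')\to0$. Resampling $\y_i$ changes $q\gamma(S)$ by at most $\omega_i$, so $\var\gamma(S)=O(1/q)$ by the Efron-Stein inequality.

Finally, couple the spherical and Gaussian vectors so that their components have the same directions. Then $\sum_i\e\|\y_i-\y_i^\circ\|^2=O(\kappa)=o(q)$. The function $x\mapsto1/(1+x^2)$ is Lipschitz, so the Hoffman-Wielandt inequality for singular values completes the proof.
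\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BBM} G. Ben Arous, L. Bogachev, S. Molchanov, Limit theorems for sums of random exponentials, \emph{Probab. Theory Related Fields} 132 (2005).
\bibitem{BP} H. Bercovici, V. Pata, Stable laws and domains of attraction in free probability theory, \emph{Ann. of Math.} 149 (1999).
\bibitem{BVH} J. Bryson, R. Vershynin, H. Zhao, Marchenko-Pastur law with relaxed independence conditions, arXiv:1912.12724.
\bibitem{CD} S. Chatterjee, P. Diaconis, The sample size required in importance sampling, \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem{CM} F. Cheng, D. Mikulincer, Marchenko-Pastur law for tensor powers of exchangeable unconditional vectors, arXiv:2607.21759.
\bibitem{CYY} B. Collins, J. Yao, W. Yuan, On spectral distribution of sample covariance matrices from large dimensional and large $k$-fold tensor products, \emph{Electron. J. Probab.} 27 (2022).
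\bibitem{Di} S. Diaconu, On empirical spectral distributions for random tensor product models, arXiv:2602.01242.
\bibitem{DE} A. Douady, C. Earle, Conformally natural extension of homeomorphisms of the circle, \emph{Acta Math.} 157 (1986).
\bibitem{FW} C. Franks, M. Walter, Minimal length in an orbit closure as a semiclassical limit, preprint (2020).
\bibitem{FH} W. Fulton, J. Harris, \emph{Representation Theory: A First Course}, Springer, 1991.
\bibitem{GM} C. Godsil, K. Meagher, \emph{Erd\H os-Ko-Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.
\bibitem{HS} G. Hal\'asz, G. Sz\'ekely, On the elementary symmetric polynomials of independent random variables, \emph{Acta Math. Acad. Sci. Hungar.} 28 (1976).
\bibitem{KT} J. Kent, D. Tyler, Redescending $M$-estimates of multivariate location and scatter, \emph{Ann. Statist.} 19 (1991).
\bibitem{LS} E. Livine, S. Speziale, New spinfoam vertex for quantum gravity, \emph{Phys. Rev. D} 76 (2007).
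\bibitem{Ly} A. Lytova, Central limit theorem for linear eigenvalue statistics for a tensor product version of sample covariance matrices, \emph{J. Theoret. Probab.} 31 (2018).
\bibitem{Ma} C. Male, Traffic distributions and independence: permutation invariant random matrices and the three notions of independence, \emph{Mem. Amer. Math. Soc.} 267 (2020).
\bibitem{MP} V. Marchenko, L. Pastur, Distribution of eigenvalues for some sets of random matrices, \emph{Mat. Sb.} 72 (1967).
\bibitem{NW} C. Nash-Williams, Edge-disjoint spanning trees of finite graphs, \emph{J. London Math. Soc.} 36 (1961).
\bibitem{TV} T. Tao, V. Vu, Random matrices: universality of ESDs and the circular law, \emph{Ann. Probab.} 38 (2010).
\bibitem{X1} X. Xie, Critical tensor covariance at the Marchenko-Pastur threshold, arXiv:2608.18293.
\bibitem{X2} X. Xie, Radial Marchenko-Pastur laws: projection characterizations and rigidity, arXiv:2609.08328.
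\bibitem{Y} P. Yaskov, Marchenko-Pastur law for a random tensor model, arXiv:2111.04296.
\bibitem{Yu} W. Yuan, On spectrum of sample correlation matrices from large fold tensor vectors, arXiv:2604.06823.
\end{thebibliography}

\end{document}
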